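\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\In}{n^{I}}
\newcommand{\Ik}{k^{I}}
\newcommand{\Ir}{r^{I}}
\newcommand{\Fn}{n^{F}}
\newcommand{\Fk}{k^{F}}
\newcommand{\Fr}{r^{F}}
\newcommand{\bw}{\gamma_{\mathrm{R}}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hent}[1]{\mathbf{H}\left(#1\right)}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\begin{document}

\title{A Cut-Set Proof of the Bandwidth Lower Bounds for MDS Convertible Codes in the Split Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A storage system that retunes its redundancy must turn data stored under a $[\Ik+\Ir,\Ik]$ code into data stored under a $[\Fk+\Fr,\Fk]$ code. \emph{Convertible codes} aim to make this change cheap. For systematic MDS codes in the \emph{split regime}, where one codeword becomes several, Singhvi, Chopra and Rashmi proved a lower bound on the amount of data that a conversion must read. Their bound allows nonlinear codes and unequal downloads, and it is tight when $\Fr\ge\Fk$ or $\Ir\le\Fk$.

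In this work, we give a short proof of their theorem. We erase a set of nodes, keep only what the conversion downloaded from them, and decode first with the final code and then with the initial code. One use of the subadditivity of entropy and one averaging step give every case of the bound. A dimension count shows that the resulting inequalities are also sufficient over large fields. This proves the tightness statement, and it shows that nonlinear codes cannot improve on the optimum that Wang and Hu recently found for linear codes.
\end{abstract}

\section{Introduction}

Distributed storage systems guard against failures by encoding $k$ data symbols into $n$ symbols held on separate nodes. With a maximum distance separable (MDS) code, the data survive the loss of any $n-k$ nodes. Disk failure rates drift over time, so the best choice of $(n,k)$ drifts as well~\cite{kadekodi}, and re-encoding all stored data after each change is expensive.

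Maturana and Rashmi~\cite{MRconvertible} formalized this as the \emph{code conversion problem}. An initial $[\In,\Ik]$ code and a final $[\Fn,\Fk]$ code are designed together with a procedure that passes from the first to the second. Write $\Ir=\In-\Ik$ and $\Fr=\Fn-\Fk$. The procedure is usually judged in one of two ways:
\begin{enumerate}
\item by its \emph{access cost}, which counts the nodes that it reads or writes;
\item by its \emph{bandwidth cost}, which counts the data that it reads or writes.
\end{enumerate}

\textbf{Scope of this work:} We study the bandwidth cost in the \emph{split regime}, where $\Ik=\lambda\Fk$ for an integer $\lambda\ge2$. Our aim is a simpler proof of the main theorem of Singhvi, Chopra and Rashmi~\cite{SCR}, restated below as Theorem~\ref{thm:main}. We work in their model, with arbitrary codes and arbitrary download functions.

The proof rests on one observation. Suppose that some initial nodes are erased, but the data downloaded from them are kept. The conversion can still be run, so the final parities are available. They restore every final codeword that lost at most $\Fr$ nodes, and the initial code can then correct $\Ir$ further erasures. If this recovers the message, then the data left unread on the erased nodes cannot exceed the redundancy of the initial code (Lemma~\ref{lem:cut}). Averaging over erasure patterns gives linear inequalities in two unknowns (Lemma~\ref{lem:avg}), and each case of the lower bound follows by substitution. The argument needs no mutual information or rank estimates, and no comparison between competing bounds.

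For tightness, we show that integer solutions of these inequalities are realized by linear codes (Lemma~\ref{lem:exist}), so that no earlier construction has to be quoted. As a by-product, we obtain the optimal bandwidth of systematic MDS codes, linear or not, for all parameters in the split regime (Corollary~\ref{cor:lp}).

\textbf{Outline of the paper:} Section~\ref{sec:background} sets up the model and discusses earlier work. Section~\ref{sec:cut} proves the cut-set inequality, and Section~\ref{sec:bandwidth} deduces the theorem. Section~\ref{sec:conclusion} concludes. The Appendix builds the matching codes.

\section{Background, Notations and Related Work}\label{sec:background}

We write $[a]=\{1,\dots,a\}$, $a^+=\max\{a,0\}$ and $X_E=(X_i)_{i\in E}$. Entropies are taken to base $q$.

\begin{definition}
An $[n,k,\alpha]_q$ \emph{vector code} is an injective map $(\Fq^\alpha)^k\to(\Fq^\alpha)^n$, not necessarily linear. Each of the $n$ coordinates is stored on a \emph{node} and consists of $\alpha$ \emph{subsymbols}. The code is \emph{MDS} if any $k$ nodes determine the message. It is \emph{systematic} if the first $k$ nodes hold the message itself. These are then the \emph{information nodes}, and the others are the \emph{parity nodes}.
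\end{definition}

\begin{definition}[\cite{MRconvertible,SCR}]
Let $\Ik=\lambda\Fk$ with $\lambda\ge2$. A \emph{systematic $(\In,\Ik;\Fn,\Fk)$-MDS convertible code} consists of systematic MDS codes with parameters $[\In,\Ik,\alpha]_q$ and $[\Fn,\Fk,\alpha]_q$, together with a conversion procedure of the following form. The $\Ik$ information nodes are partitioned into $\lambda$ \emph{blocks} of size $\Fk$. Each block stays in place and supplies the information nodes of one final codeword. A \emph{coordinator} downloads a function of the content of each initial node, and computes from these downloads all final nodes that are not retained initial nodes.
\end{definition}

We take $\Ir,\Fr\ge1$.\footnote{The theorem and its proof also cover $\Ir=0$, if the average $\eps$ in Section~\ref{sec:bandwidth} is read as $0$.} Let the message be uniformly distributed, so that its entropy is $\Ik\alpha$. For $i\in[\In]$, let $X_i$ be the content of initial node $i$, and let $V_i$ be the function of $X_i$ that is downloaded. As in~\cite{SCR}, the \emph{read bandwidth cost} is
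\[
\bw\;=\;\sum_{i\in[\In]}\Hent{V_i}.
\]
A lower bound on $\bw$ is also a lower bound on the number of subsymbols transmitted.

\begin{remark}\label{rem:stable}
All final parity nodes are functions of $V_{[\In]}$, because no initial parity node can be retained (this is the stability observed in~\cite{SCR}). Indeed, a retained parity node would be a function of one block. Omit an information node of another block. The remaining $\Ik-1$ information nodes would determine that parity node, and hence the whole message by the MDS property, which is impossible. In particular, the amount of data written is fixed, and only $\bw$ needs to be studied.
\end{remark}

\subsection{Conversion Cost of MDS Convertible Codes}

The optimal access cost of linear MDS conversion was found in~\cite{MRconvertible,MMR}, and the optimal bandwidth cost of merging codewords in~\cite{MRmerge}.

For the split regime, Maturana and Rashmi~\cite{MRsplit} took a cut in an information flow graph, with downloads that are uniform over each type of node. They also remarked that downloads can be equalized by rotating the roles of the nodes. Their cut is the case $\theta=j=0$ of Lemma~\ref{lem:avg}, and it is the starting point of our proof. They showed that the resulting bound is not always attainable, conjectured a further constraint, and gave the piggybacking constructions that~\cite{SCR} uses for tightness. The receivers in their graph decode with the final code only. What we add is a second decoding stage, which uses the initial code.

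Singhvi, Chopra and Rashmi~\cite{SCR} proved Theorem~\ref{thm:main}. They first develop bounds on the mutual information between functions of the nodes of an MDS code. These enter a chain of conditional entropy estimates, which yields three lower bounds that are then compared case by case.

Wang and Hu~\cite{WH1,WH2} treated linear codes with linear conversion procedures that read subsymbols directly. They express convertibility as an inclusion of column spaces, and estimate the ranks of block submatrices and of their projections. In~\cite{WH2} they solve the resulting linear program and match it with three explicit constructions, which settles the remaining range $\Fr<\Fk<\Ir$ in the linear model. Up to a change of variables, their inequalities~\cite[Section~3.1]{WH2} are the cases $j=\min\{\Ir,\theta\Fk\}$ of Lemma~\ref{lem:avg}. For linear codes, these inequalities and their tightness are therefore due to them. Our contribution is the decoding proof, which is shorter and applies to nonlinear codes as well.

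\subsection{Other Related Work}

The mutual information method of~\cite{SCR} has been extended to locally repairable codes, in the merge regime by Chopra, Singhvi and Rashmi~\cite{CSR} and in the split regime by Shi and Fang~\cite{SF}.

Giving a decoder some nodes in full and only the downloads from the others is the standard cut-set argument for node repair. It goes back to Dimakis et al.~\cite{dimakis}, and to Cadambe et al.~\cite{cadambe} for several failed nodes. The greedy choice of vectors outside a union of subspaces, used in the Appendix, is also standard, and is familiar from Varshamov's bound.

\section{An Information-Theoretic Inequality for MDS Code Conversion}\label{sec:cut}

Fix a systematic MDS convertible code in the split regime. Define the \emph{unread amount} of initial node $i$ by
\[
u_i\;=\;\alpha-\Hent{V_i}\;\in\;[0,\alpha].
\]
Let $E\subseteq[\In]$ be a set of initial nodes. Call a block \emph{light} if it contains at most $\Fr$ nodes of $E$. Call $E$ \emph{decodable} if at most $\Ir$ of its nodes, parity nodes included, lie outside the light blocks.

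\begin{lemma}\label{lem:cut}
Every decodable set $E$ satisfies $\sum_{i\in E}u_i\le\Ir\alpha$.
\end{lemma}

\begin{proof}
Give a decoder $V_i$ for $i\in E$ and $X_i$ for $i\notin E$. It can compute every download, and hence every final parity node (Remark~\ref{rem:stable}). The final codeword of a light block now lacks at most $\Fr$ nodes, so the final code recovers that block. After this, at most $\Ir$ initial nodes are unknown, so the initial code recovers the message. Therefore
\begin{align*}
\Ik\alpha\;&\le\;\Hent{V_E,\,X_{[\In]\setminus E}}\tag{Decoding}\\
&\le\;\sum_{i\in E}(\alpha-u_i)+(\In-|E|)\alpha\tag{Subadditivity}\\
&=\;\In\alpha-\sum_{i\in E}u_i\;.\qedhere
\end{align*}
\end{proof}

\section{Bandwidth Cost of MDS Code Conversion in the Split Regime}\label{sec:bandwidth}

Let $\delta$ be the average of $u_i$ over the information nodes, and let $\eps$ be its average over the initial parity nodes. Then $0\le\delta,\eps\le\alpha$ and
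\begin{equation}\label{eq:cost}
\bw\;=\;\Ik(\alpha-\delta)+\Ir(\alpha-\eps)\;.
\end{equation}
Put $\rho=\min\{\Fk,\Fr\}$. We apply Lemma~\ref{lem:cut} to a random set.

\begin{lemma}\label{lem:avg}
For all integers $0\le\theta\le\lambda$ and $0\le j\le\min\{\Ir,\theta\Fk\}$,
\begin{equation}\label{eq:avg}
\bigl(j+(\lambda-\theta)\rho\bigr)\,\delta+(\Ir-j)\,\eps\;\le\;\Ir\alpha\;.
\end{equation}
\end{lemma}

\begin{proof}
Making all choices uniformly at random, pick $\theta$ blocks, and let $E$ consist of $j$ nodes from their union, $\rho$ nodes from each other block, and $\Ir-j$ initial parity nodes. The other blocks are light and exactly $\Ir$ nodes of $E$ lie outside them, so $E$ is decodable. All information nodes are equally likely to be in $E$, and so are all parity nodes. Hence the left side of~\eqref{eq:avg} is the expectation of $\sum_{i\in E}u_i$, and Lemma~\ref{lem:cut} applies.
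\end{proof}

Lemma~\ref{lem:avg} is all that the lower bound needs. For tightness we use the following converse, which is proved in the Appendix.

\begin{lemma}\label{lem:exist}
Let $\alpha\ge1$ and $0\le\delta,\eps\le\alpha$ be integers that satisfy all the inequalities~\eqref{eq:avg}. Over any field of size $q>\max\bigl\{\binom{\In}{\Ir},\Fn\bigr\}$, there is a linear systematic MDS convertible code that reads $\alpha-\delta$ subsymbols from each information node and $\alpha-\eps$ from each initial parity node. Its cost is given by~\eqref{eq:cost}.
\end{lemma}

We can now prove the theorem. A bound is called \emph{tight} if it is attained for some $\alpha$ and $q$.

\begin{theorem}[Singhvi, Chopra and Rashmi~\cite{SCR}]\label{thm:main}
For every systematic $(\In,\Ik=\lambda\Fk;\Fn,\Fk)$-MDS convertible code with $\lambda\ge2$,
\[
\bw\;\ge\;
\begin{cases}
\lambda\Fr\alpha\,\dfrac{\left(\lambda-\ceil{\Ir/\Fk}\right)\Fk+\Ir}{\left(\lambda-\ceil{\Ir/\Fk}\right)\Fr+\Ir}
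&\text{if }(\Ir\bmod\Fk)\ge\Fr,\ \Fr<\Ir\le\Ik,\ \Fr<\Fk,\\[12pt]
\lambda\Fk\alpha-\dfrac{\lambda\Ir\alpha\,(\Fk-\Fr)}{\left(\lambda-\floor{\Ir/\Fk}\right)\Fr+\floor{\Ir/\Fk}\Fk}
&\text{if }(\Ir\bmod\Fk)<\Fr,\ \Fr<\Ir\le\Ik,\ \Fr<\Fk,\\[12pt]
\lambda\Fk\alpha-\Ir\alpha\left(\dfrac{\Fk}{\Fr}-1\right)
&\text{if }\Ir\le\Fr<\Fk,\\[10pt]
\lambda\min\{\Fk,\Fr\}\alpha&\text{otherwise.}
\end{cases}
\]
The bound is tight if $\Fr\ge\Fk$ or $\Ir\le\Fk$.
\end{theorem}

\begin{proof}
\textbf{Lower bound.} With $\theta=j=0$, inequality~\eqref{eq:avg} says that $\Ir(\alpha-\eps)\ge\lambda\rho\delta$. By~\eqref{eq:cost},
\begin{equation}\label{eq:delta}
\bw\;\ge\;\lambda\Fk\alpha-\lambda(\Fk-\rho)\,\delta\;.
\end{equation}
Since $\delta\le\alpha$, this gives the fourth line.

In the other three lines, $\rho=\Fr$ and $\Ir\le\Ik$. Take $j=\min\{\Ir,\theta\Fk\}$ in~\eqref{eq:avg} and drop the nonnegative term in $\eps$. This gives $\delta\le\Ir\alpha/N_\theta$, where
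\[
N_\theta\;=\;\min\{\Ir,\theta\Fk\}+(\lambda-\theta)\Fr
\]
is the number of erased information nodes. So~\eqref{eq:delta} yields, for $\theta=0,\dots,\lambda$,
\begin{equation}\label{eq:theta}
\bw\;\ge\;\lambda\Fk\alpha-\frac{\lambda\Ir\alpha\,(\Fk-\Fr)}{N_\theta}\;.
\end{equation}
The choice $\theta=0$ is the third line, and $\theta=\floor{\Ir/\Fk}$ is the second. The choice $\theta=\ceil{\Ir/\Fk}$ is the first, because then $N_\theta=(\lambda-\theta)\Fr+\Ir$ and $\Fk N_\theta-\Ir(\Fk-\Fr)=\Fr\bigl((\lambda-\theta)\Fk+\Ir\bigr)$.

\textbf{Tightness.} If $\Fr\ge\Fk$, take any two systematic MDS codes and read all the information nodes. Now let $\Fr<\Fk$ and $\Ir\le\Fk$. We use the download amounts of~\cite{MRsplit}, namely
\[
\delta=\Ir,\qquad \eps=(\Ir-\Fr)^+,\qquad \alpha=\lambda\Fr+\eps\;.
\]
Then $0\le\delta,\eps\le\alpha$, and~\eqref{eq:avg} reduces to $j\min\{\Ir,\Fr\}\le\theta\Ir\Fr$. This holds because $j\le\Ir$, and $j=0$ when $\theta=0$. Lemma~\ref{lem:exist} therefore gives a code with
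\[
\bw\;=\;\lambda\Fk\alpha-\lambda\Ir(\Fk-\Fr)\;.
\]
The line of the theorem that applies is~\eqref{eq:theta} with $\theta=0$ if $\Ir\le\Fr$, and with $\theta=1$ otherwise. In both cases $N_\theta=\alpha$, so the code attains it.
\end{proof}

Keeping the term in $\eps$ gives the exact optimum for all parameters.

\begin{corollary}\label{cor:lp}
Fix $(\In,\Ik=\lambda\Fk;\Fn,\Fk)$. The minimum of $\bw/\alpha$ over all $\alpha$, all $q$ and all systematic MDS convertible codes equals the minimum of $\Ik(1-\delta)+\Ir(1-\eps)$ over the points $(\delta,\eps)\in[0,1]^2$ that satisfy all the inequalities~\eqref{eq:avg} with $\alpha=1$. It is attained by a linear code that reads subsymbols directly.
\end{corollary}

\begin{proof}
The lower bound is Lemma~\ref{lem:avg}, divided by $\alpha$. The linear program is feasible and bounded and has integer coefficients, so it has a rational optimal point. Clear denominators and apply Lemma~\ref{lem:exist}.
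\end{proof}

For $\Fr<\Fk<\Ir$, the optimal cost of linear codes is given in closed form in~\cite[Theorem~1]{WH2}. Corollary~\ref{cor:lp} shows that nonlinear codes and nonlinear downloads do no better.

\section{Conclusion}\label{sec:conclusion}

We derived the split-regime bandwidth bound of~\cite{SCR} from a single cut-set inequality, in which the decoder uses the final code and then the initial code. The averaged inequalities are also sufficient, so they determine the optimal read bandwidth of systematic MDS conversion in this regime without any linearity assumption.

\paragraph*{Open Problems and Future Work}
The codes of Lemma~\ref{lem:exist} are chosen greedily over a field that may be exponentially large in $\In$, and they do not replace the explicit constructions of~\cite{MRsplit,WH2}. It would be interesting to know the smallest $q$ and $\alpha$ for which the optimum can be attained. One may also ask whether cuts that alternate between the two codes determine the bandwidth for arbitrary $\Ik$ and $\Fk$, or for locally repairable codes.

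\appendix

We first record a standard fact from linear algebra.

\begin{lemma}\label{lem:greedy}
Let $Z,A_1,\dots,A_m$ be subspaces of a $d$-dimensional space over $\Fq$, where $1\le m\le q$. Let $c$ be an integer such that $Z\cap A_i=0$ and $\dim Z\le c\le d-\dim A_i$ for all $i$. Then $Z$ lies in a $c$-dimensional subspace that meets every $A_i$ trivially.
\end{lemma}

\begin{proof}
If $\dim Z<c$, then the subspaces $Z+A_i$ are proper, so together they contain at most $1+q(q^{d-1}-1)<q^d$ vectors. Adjoin to $Z$ a vector outside all of them, and repeat.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exist}]
For the final code, take $\alpha$ parallel copies of a systematic $[\Fn,\Fk]$ Reed--Solomon code. Leave unread the first $\delta$ subsymbols of each information node and the first $\eps$ subsymbols of each initial parity node. Inside $\Omega=(\Fq^\alpha)^{\In}$, consider the following subspaces:
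\begin{enumerate}
\item $\Omega_S$, the words supported on $S$, for each set $S$ of $\Ir$ nodes;
\item $T$, the words supported on the unread positions;
\item $T_0$, the words of $T$ in which every block has all its final parities equal to zero.
\end{enumerate}
It suffices to find a subspace $C\subseteq\Omega$ of dimension $\Ik\alpha$ such that
\begin{equation}\label{eq:goal}
C\cap\Omega_S=0\ \text{ for all }S,\qquad C\cap T\subseteq T_0\;.
\end{equation}
The first condition says that any $\Ik$ nodes determine a word of $C$, so $C$ is a systematic MDS code. The second says that two codewords with the same downloads have the same final parities, so the coordinator can compute them. Each node of $C$ is uniformly distributed, so the cost is~\eqref{eq:cost}.

In the Reed--Solomon code, the map from any $s\le\Fk$ message symbols to the parities has rank $\min\{s,\rho\}$, by the MDS property. Applying this to each block in each of the $\delta$ unread copies gives $\dim T_0=\dim T-\lambda\rho\delta$. Given $S$, suppose that exactly $\theta$ blocks contain more than $\rho$ nodes of $S$, and that these blocks contain $j$ nodes of $S$ in total. Then $j\le\min\{\Ir,\theta\Fk\}$, and $S$ has at most $\Ir-j$ parity nodes. The same rank count and~\eqref{eq:avg} give
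\[
\dim(T_0\cap\Omega_S)\;\le\;(j-\theta\rho)\delta+(\Ir-j)\eps\;\le\;\Ir\alpha-\lambda\rho\delta\;.
\]
So each $T_0\cap\Omega_S$ has codimension at least $z=(\dim T-\Ir\alpha)^+$ in $T_0$.

Apply Lemma~\ref{lem:greedy} inside $T_0$, starting from the zero subspace. We obtain $Z\subseteq T_0$ of dimension $z\le\Ik\alpha$ that meets every $\Omega_S$ trivially. Write $T=Z\oplus T'$, so that $\dim T'\le\Ir\alpha$. Now apply Lemma~\ref{lem:greedy} inside $\Omega$ to $Z$ and the $\binom{\In}{\Ir}+1\le q$ subspaces $\Omega_S$ and $T'$. We obtain $C\supseteq Z$ of dimension $\Ik\alpha$ that meets all of them trivially. Then $C\cap T=Z\subseteq T_0$, which proves~\eqref{eq:goal}.
\end{proof}

\end{document}
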